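\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{nota}[thm]{Notation}

\newcommand{\eps}{\varepsilon}
\newcommand{\Dist}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\seeapp}{\begin{proof}See Appendix~\ref{s:app}.\end{proof}}

\title{Optimal Extensions for Approximate Differential Privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A private algorithm is often designed for well-behaved inputs first, and
\emph{extended} to all inputs afterwards. For pure differential privacy, Borgs,
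Chayes, Smith and Zadik showed that the second step always succeeds and at most
doubles $\eps$. Their construction breaks down for $(\eps,\delta)$-privacy.

We determine the cost of extension in the approximate case. For databases of
$n$ records over any universe, and under mild conditions on the parameters, the
least $\eps'$ such that every $(\eps,\delta)$-private algorithm on a subset has
an $(\eps',\delta')$-private extension is
\[
  \Theta\Biggl(\eps+\sqrt{\frac{\eps\,\ln(1/\delta')\,
     \min\{\ln(1/\delta'),\ln n\}}{\ln(1/\delta)}}\Biggr).
\]
In particular, when $\delta$ and $\delta'$ are inverse polynomials in $n$ the
cost is $\Theta(\sqrt{\eps\ln n})$, so the pure theorem does not carry over. Our
extensions adapt the generic point behind
$\star$-liftings. Our counterexample also shows that concentrated differential
privacy has no extension theorem at any bounded cost.
\end{abstract}

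\section{Introduction}

Differential privacy~\cite{DMNS06,DKMMN06} asks that the output distribution of
an algorithm change little when one record of its input is replaced. The change
is measured by a multiplicative parameter $\eps$ and an additive parameter
$\delta$. Privacy is called \emph{pure} when $\delta=0$ and \emph{approximate}
otherwise. In both cases the guarantee must hold on every database. Accuracy,
by contrast, is usually needed only on a set $H$ of typical databases, such as
graphs of small degree or samples without outliers.

This gap suggests a design in two steps: find an algorithm that is private and
accurate on $H$, then extend it to the remaining inputs. Early instances extended
a real-valued statistic before adding noise~\cite{BBDS13,KNRS13}. Borgs, Chayes,
Smith and Zadik~\cite{BCSZ18a,BCSZ18b} later showed that the algorithm itself can
be extended. If it is $\eps$-private on $H$, then it is the restriction of a
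$2\eps$-private algorithm, whatever the set $H$ and the output space. Thus pure
privacy on typical inputs is as good as pure privacy everywhere, running time
aside. This principle underlies optimal rates for private estimation of random
graph models~\cite{BCSZ18a} and of medians~\cite{TVZ20}.

Many algorithms, including those based on Gaussian noise or on advanced
composition, are only approximately private. Here the two-step design is carried
out case by case, typically by privately testing that the input is well
behaved~\cite{DL09,BGSUZ21,TCKMS22}. To our knowledge it has not been known
(a) whether approximately private algorithms can always be extended with a
constant-factor loss in $\eps$ and a polynomial loss in $\delta$, or
(b) what the true loss is if they cannot.

We answer both questions, borrowing a device from the $\star$-liftings of Barthe, Espitau,
Hsu, Sato and Strub~\cite{BEHSS19}. They add a generic point $\star$ to receive
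probability mass that has no legal destination, and they use duality to turn a
family of inequalities into a witness. A $\star$-lifting relates two
distributions. Extension poses a similar problem for a whole graph of
distributions at once, and we adapt the generic point to that setting.

\subsection*{Outline of the paper}

Section~\ref{s:bg} fixes definitions and explains why the pure construction
fails. Section~\ref{s:ext} states our main result, Theorem~\ref{t:main}, and
proves its upper bounds. A small mass placed on $\star$ reduces the problem to
finding a family of measures with no constraint on their total mass. We then
construct such a family in two ways. The first works on any graph and passes,
by duality, from an inequality for every random walk to a single witness. The
second is explicit, and its loss depends on the number of records but not on
the record universe.

Section~\ref{s:lower} proves the matching lower bound, which answers (a) in the
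negative. The set $H$ is an error-correcting code, and the algorithm is
subsampled randomized response. It solves a task on $H$ that no globally private
algorithm with the stated parameters can solve, so even a rough extension is
impossible. We compare with earlier results and techniques in
Section~\ref{s:comp}, and treat concentrated differential privacy in
Section~\ref{s:zcdp}.

\section{Background}\label{s:bg}

Outputs range over a countable set $\Omega$. A \emph{measure} is a summable map
$\mu:\Omega\to[0,\infty)$. We write $\mu[E]=\sum_{o\in E}\mu(o)$ and
$|\mu|=\mu[\Omega]$, and $\Dist(\Omega)$ for the measures of mass one. Order,
powers, minima and maxima of measures are taken pointwise.

\begin{defi}
For measures $\mu,\nu$ and $\eps\ge0$, let
$\Delta_\eps(\mu,\nu)=\sup_{E\subseteq\Omega}\bigl(\mu[E]-e^\eps\nu[E]\bigr)$.
\end{defi}

\begin{lem}\label{l:basic}
We have $\Delta_\eps(\mu,\nu)=\sum_o(\mu(o)-e^\eps\nu(o))_+$. This quantity is
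jointly convex, is $\ell_1$-continuous, and does not increase when a map is
applied to the outputs. Moreover,
\begin{equation}\label{e:tri}
  \Delta_{a+b}(\mu,\nu)\le\Delta_a(\mu,\xi)+e^a\Delta_b(\xi,\nu).
\end{equation}
\end{lem}
\seeapp

Inputs are the vertices of a connected graph $G$, possibly infinite, with path
metric $d$. The main example is the set $\cX^n$ of \emph{databases} of $n$
records from a universe $\cX$, where $d$ is the Hamming distance.

\begin{defi}[\cite{DMNS06,DKMMN06}]
An algorithm $M:G\to\Dist(\Omega)$ is \emph{$(\eps,\delta)$-private} if
$\Delta_\eps(M(x),M(w))\le\delta$ for all adjacent $x,w$.
\end{defi}

Applying~\eqref{e:tri} along a shortest path gives \emph{group privacy}:
\begin{equation}\label{e:group}
  \Delta_{\eps k}(M(y),M(y'))\le\delta\sum_{0\le i<k}e^{\eps i},
  \qquad k=d(y,y').
\end{equation}
An algorithm on a subset must satisfy these inequalities if it is to have an
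$(\eps,\delta)$-private extension.

\begin{defi}
Let $\emptyset\ne H\subseteq G$. An algorithm $M:H\to\Dist(\Omega)$ is
\emph{$(\eps,\delta)$-private on $H$} if~\eqref{e:group} holds for all
$y,y'\in H$, with distances measured in $G$. It is \emph{strongly
$(\eps,\delta)$-private on $H$} if the right side of~\eqref{e:group} can be
replaced by $\delta$. An \emph{extension} of $M$ is an algorithm
$M':G\to\Dist(\Omega)$ that agrees with $M$ on $H$.
\end{defi}

Our upper bounds assume the weaker notion and our counterexamples satisfy the
stronger one, so the choice between them does not matter. They coincide when
$\delta=0$, where the answer is known.

\begin{thm}[Borgs et al.~\cite{BCSZ18a,BCSZ18b}]\label{t:pure}
If $M$ is $(\eps,0)$-private on $H$, it has a $(2\eps,0)$-private extension.
\end{thm}

The extension is obtained by normalizing the measure
\begin{equation}\label{e:inf}
  \inf_{y\in H}e^{\eps d(x,y)}M(y).
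\end{equation}
To see what changes when $\delta>0$, it helps to describe approximate privacy by
witnesses. Write $A^\star=A\uplus\{\star\}$.

\begin{defi}[Barthe et al.~\cite{BEHSS19}]
Let $\mu,\nu$ be discrete sub-distributions on $A,B$, and $R\subseteq A\times B$.
An \emph{$(\eps,\delta)$-approximate $\star$-lifting} of $R$ consists of
sub-distributions $\eta_1$ on $A\times B^\star$ and $\eta_2$ on $A^\star\times B$
with the following properties. The first marginal of $\eta_1$ is $\mu$, and the
second marginal of $\eta_2$ is $\nu$. Neither charges $(A\times B)\setminus R$.
As measures on $A^\star\times B^\star$, they satisfy
$\Delta_\eps(\eta_1,\eta_2)\le\delta$.
\end{defi}

\begin{thm}[Barthe et al.~\cite{BEHSS19}]
Such a lifting exists if and only if
$\mu[E]\le e^\eps\nu[R(E)]+\delta$ for all $E\subseteq A$.
\end{thm}

We need only the elementary case where $R$ is equality. It says that
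$\Delta_\eps(\mu,\nu)\le\delta$ exactly when we can send mass at most $\delta$
from $\mu$ to $\star$ and leave a measure below $e^\eps\nu$. This description
exposes two obstacles to extension.

\paragraph{Different pairs discard different mass.}
The infimum in~\eqref{e:inf} consults all of $H$. Each comparison may send its
own set of outputs to $\star$, and together these sets can cover $\Omega$.

\paragraph{Normalization magnifies additive errors.}
Dividing measures by their total masses preserves multiplicative comparisons,
up to a factor of two in $\eps$. An additive error, however, is divided by a
mass that may be arbitrarily small.

\begin{exa}
Let $H=\{e_1,\dots,e_n\}$ be the unit vectors in $\{0,1\}^n$, and let $M(e_i)$
be uniform on $\{1,\dots,n\}\setminus\{i\}$. Then $M$ is strongly
$(0,1/(n-1))$-private on $H$. Every output has probability zero at some point
of $H$, so~\eqref{e:inf} is the zero measure. Yet $M$ extends with no loss:
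use the uniform distribution outside $H$.
\end{exa}

\section{$\star$-Normalization and the Extension Theorem}\label{s:ext}

\begin{nota}
Throughout, $C$ is a sufficiently large absolute constant. We call
$(\eps,\delta,\delta')$ \emph{admissible} if
\[
  0<\eps\le1,\qquad 0<\delta'\le(\eps/2)^C,\qquad 0<\delta\le(\delta')^C.
\]
We write $L=\ln(1/\delta)$, $L'=\ln(1/\delta')$ and $D=\min\{L',\ln n\}$.
\end{nota}

\begin{thm}\label{t:main}
Let $(\eps,\delta,\delta')$ be admissible.
\begin{enumerate}
\item[(a)] On any connected graph, an algorithm that is $(\eps,\delta)$-private
on a subset has an $(\eps',\delta')$-private extension with
$\eps'=96\eps+360L'\sqrt{\eps/L}$.
\item[(b)] On $\cX^n$, for any $\cX$ and $n\ge2$, one may take
$\eps'=96\eps+360\sqrt{\eps L'D/L}$.
\item[(c)] If $|\cX|\ge2$ and $n\ge(L'/\eps)^C$, some algorithm is strongly
$(\eps,\delta)$-private on a subset of $\cX^n$ and has no
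$(\eps',\delta')$-private extension with
$\eps'=\max\bigl\{\eps/2,\ \tfrac1{18}\sqrt{\eps L'D/L}\bigr\}$.
\end{enumerate}
\end{thm}

Parts (b) and (c) match up to a constant factor. Taking $n$ large shows that (a)
is also tight. This section proves (a) and (b). Fix $G$, $H$, and an algorithm
$M$ that is $(\eps,\delta)$-private on $H$, with $0<\eps\le1$.

\subsection{Basic Reductions}

The second obstacle is removed by the generic point. If every input gives
$\star$ the same small mass, then no normalizing constant is close to zero, and
$\star$ takes over wherever the genuine outputs have faded away.

\begin{lem}[$\star$-normalization]\label{l:norm}
Let $(g_x)_{x\in G}$ be measures with $g_y=M(y)$ for $y\in H$, and let $\eta>0$.
Suppose that $\Delta_K(g_x,g_w)\le\eta^2$ for all adjacent $x,w$. Then $M$ has a
$(2K,4e^{2K}\eta)$-private extension.
\end{lem}

\begin{proof}
Let $\hat g_x$ be the measure on $\Omega^\star$ that agrees with $g_x$ on
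$\Omega$ and gives mass $\eta$ to $\star$. Put $Z_x=|\hat g_x|\ge\eta$ and
$N(x)=\hat g_x/Z_x$. For adjacent $x,w$ we still have
$\Delta_K(\hat g_x,\hat g_w)\le\eta^2$, and likewise in the other order. Hence
$Z_w\le e^KZ_x+\eta^2\le(e^K+\eta)Z_x$. For every $E\subseteq\Omega^\star$,
\[
  N(x)[E]\le\frac{e^K\hat g_w[E]+\eta^2}{Z_x}
  \le e^K(e^K+\eta)N(w)[E]+\eta
  \le e^{2K}N(w)[E]+(e^K+1)\eta .
\]
For $y\in H$, the total variation distance from $N(y)$ to $M(y)$ is less than
$\eta$. Replacing $N(y)$ by $M(y)$ for all $y\in H$ therefore adds at most
$(1+e^{2K})\eta$ to the additive term. Finally, map $\star$ to a fixed element
of $\Omega$. This does not change the algorithm on $H$.
\end{proof}

As a consequence, we only have to work near $H$.

\begin{nota}
Let $r(x)=d(x,H)$. Choose a nearest point $h(x)\in H$, and define
\[
  \mu^-_x=e^{-\eps r(x)}M(h(x)),\qquad \mu^+_x=e^{\eps r(x)}M(h(x)).
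\]
For an integer $S\ge1$, let $G_S=\{x:r(x)\le S\}$ and $A=\eps S$. Finally, put
$\delta_0=\delta/\eps^2$.
\end{nota}

\begin{defi}
A family of measures $(g_x)_{x\in G_S}$ is \emph{$(K,\tau)$-smooth} if
\begin{enumerate}
\item $\Delta_{2K}(g_x,g_w)\le\tau$ for all adjacent $x,w\in G_S$;
\item $\Delta_K(g_y,M(y))\le\tau$ and $\Delta_K(M(y),g_y)\le\tau$ for all
$y\in H$; and
\item $|g_x|\le2e^{3\eps r(x)}$ for all $x\in G_S$.
\end{enumerate}
\end{defi}

\begin{lem}\label{l:cut}
Suppose that $K\ge3\eps$, that $e^{-KS}\le\tau$, and that there is a
$(K,\tau)$-smooth family on $G_S$. Then $M$ has a
$(12K,\,8e^{15K}\sqrt\tau)$-private extension.
\end{lem}
\seeapp

The measures $\mu^-_x$ and $\mu^+_x$ serve as barriers for our smooth families.
The next lemma identifies the outputs that must be sent to $\star$ when we
compare two barriers.

\begin{lem}\label{l:bar}
Let $d(z,x)\le t$, where $t\ge1$. For every $E\subseteq\Omega$,
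\begin{equation}\label{e:bar}
  \mu_z^-[E]\le e^{\eps t}\bigl(\mu_x^+[E]+\delta_0e^{\eps r(x)}\bigr).
\end{equation}
Moreover, the set $E_t(z,x)=\{o:\mu^-_z(o)>e^{2\eps t}\mu^+_x(o)\}$ satisfies
\[
  \mu_x^+[E_t(z,x)]\le\delta_0e^{\eps r(x)},\qquad
  \mu_z^-[E_t(z,x)]\le2\delta_0e^{\eps r(x)+\eps t}.
\]
\end{lem}
\seeapp

\subsection{Smoothing on an Arbitrary Graph}

The first obstacle remains: a vertex may have too many neighbors for a union
bound over the sets $E_t(z,x)$. We begin with a weaker goal. Given a random walk,
we construct a family that is smooth \emph{on average} over one step of that
walk. Duality will then supply one family that is smooth on every edge.

Fix $K\ge8\eps$ and $p\ge1$ with $Kp\ge2$, and set
\[
  \beta_1=4e^{A+2K-Kp}+8\delta_0e^{11Ap}.
\]
Let $\mathcal K$ be the set of families $(g_x)_{x\in G_S}$ with
$\mu_x^-\le g_x\le2^{1/p}\mu_x^+$ for every $x$.

\begin{lem}\label{l:walk}
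Let $P$ be a Markov kernel on $G_S$ whose rows have finite support, and which
either stays put or moves along an edge. There is a family $g\in\mathcal K$ such
that, for every $w\in G_S$,
\[
  \sum_xP(w,x)\,\Delta_{2K}(g_x,g_w)\le\beta_1 .
\]
\end{lem}

\begin{proof}
Pointwise on $\Omega$, define
\[
  \phi_x(t,z)=e^{-Kt}\min\{\mu_z^-,\,e^{2\eps t}\mu_x^+\},\qquad
  g_x=\Bigl(\sum_{t\ge0}\sum_zP^t(x,z)\,\phi_x(t,z)^p\Bigr)^{1/p}.
\]
The term $t=0$ gives $g_x\ge\mu_x^-$. Since $e^{-(K-2\eps)p}\le1/2$, we have
\begin{equation}\label{e:phi}
  \phi_x(t,z)^p\le2^{-t}(\mu_x^+)^p .
\end{equation}
Hence $g_x\le2^{1/p}\mu_x^+$, and $g\in\mathcal K$.

Fix $w$. We measure how often the walk from $w$ meets an exceptional comparison
by
\[
  W(o)=\sum_{t\ge0}2^{-t}\sum_zP^{t+1}(w,z)\,\one[o\in E_{t+1}(z,w)],
\]
and we let $F=\{o:W(o)>e^{-6Ap}\}$. Lemma~\ref{l:bar} gives
$\sum_o\mu_w^+(o)W(o)\le2\delta_0e^A$. By Markov's inequality,
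\begin{equation}\label{e:F}
  \mu_w^+[F]\le2\delta_0e^{A+6Ap}.
\end{equation}
For $x$ with $P(w,x)>0$, write $E_x=E_1(x,w)$. Outside $E_x$, using
$\eps\le A$,
\begin{equation}\label{e:near}
  \mu_x^+\le e^{2A}\mu_x^-\le e^{4A}\mu_w^+\le e^{6A}\mu_w^-\le e^{6A}g_w .
\end{equation}

Now fix $o\notin F$, and evaluate all measures at $o$. Consider a step from $w$
to $x$ with $o\notin E_x$, followed by $t$ steps ending at $z$. There are two
cases.
\begin{itemize}
\item If $o\notin E_{t+1}(z,w)$, then
$\phi_w(t+1,z)=e^{-K(t+1)}\mu_z^-\ge e^{-K}\phi_x(t,z)$.
\item If $o\in E_{t+1}(z,w)$, then
$\phi_x(t,z)^p\le2^{-t}e^{6Ap}g_w^p$ by~\eqref{e:phi} and~\eqref{e:near}.
\end{itemize}
Summing over $x,t,z$ with weights $P(w,x)P^t(x,z)$ yields
\begin{equation}\label{e:moment}
  \sum_{x:\,o\notin E_x}P(w,x)\,g_x^p
  \le\bigl(e^{Kp}+e^{6Ap}W(o)\bigr)g_w^p\le2e^{Kp}g_w^p .
\end{equation}
For $a\ge0$ and $b>0$ we have $(a-b)_+\le a^p/b^{p-1}$. Therefore
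\[
  \sum_{x:\,o\notin E_x}P(w,x)\,(g_x-e^{2K}g_w)_+\le2e^{2K-Kp}g_w .
\]
This also holds when $g_w=0$, since then~\eqref{e:moment} makes every term
vanish. As $|g_w|\le2e^A$, the sum of these bounds over $o\notin F$ is at most
the first term of $\beta_1$.

It remains to count the outputs in $E_x\cup F$. By Lemma~\ref{l:bar},
\eqref{e:F} and~\eqref{e:near},
\[
  g_x[E_x]\le2e^{2A}\mu_x^-[E_x]\le4\delta_0e^{4A},\qquad
  g_x[F\setminus E_x]\le2e^{4A}\mu_w^+[F]\le4\delta_0e^{5A+6Ap}.
\]
Their sum is at most the second term of $\beta_1$.
\end{proof}

\begin{prop}\label{p:graph}
There is a $(K,\beta_1)$-smooth family on $G_S$.
\end{prop}

\begin{proof}
Every $g\in\mathcal K$ satisfies conditions 2 and 3, because
$\mu^-_y=\mu^+_y=M(y)$ on $H$ and $2^{1/p}\le\min\{2,e^K\}$.

Order intervals in $\ell_1(\Omega)$ are compact, so $\mathcal K$ is a compact
convex set in the product topology. Let $\mathcal E$ be a nonempty finite set of
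ordered adjacent pairs in $G_S$, and let $c$ be a probability distribution on
$\mathcal E$. Put $c_w=\sum_xc(x,w)$. Define $P(w,x)=c(x,w)/c_w$ if $c_w>0$, and
$P(w,w)=1$ otherwise. Lemma~\ref{l:walk} gives
\[
  \min_{g\in\mathcal K}\sum_{(x,w)\in\mathcal E}c(x,w)\,
  \Delta_{2K}(g_x,g_w)\le\beta_1 .
\]
The sum is continuous and convex in $g$, and linear in $c$. Both variables range
over compact convex sets, so the minimax theorem~\cite{Sion58} allows us to
exchange $\max_c$ and $\min_g$. Thus a single $g\in\mathcal K$ satisfies
condition 1 on all of $\mathcal E$. Each edge imposes a closed constraint, so by
compactness some $g\in\mathcal K$ satisfies it on every edge.
\end{proof}

\subsection{An Alternative Construction for Databases}

When $G=\cX^n$, a database may still have infinitely many neighbors. However, it
has few \emph{sub-databases} of a given depth, and these suffice.

Add a blank record $\bot$, and define $r$, $h$ and $\mu^\pm$ on all of
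$(\cX\uplus\{\bot\})^n$ using Hamming distance. Distances within $H$ are
unchanged, so Lemma~\ref{l:bar} still applies. We keep the notation $G_S$ for
databases without blanks. Write $v\preceq u$ if $v$ is obtained from $u$ by
blanking records, and let $b(u)$ be the number of blanks in $u$.

\begin{prop}\label{p:db}
Let $G=\cX^n$, $K\ge8\eps$ and $\ell=\lceil8A/K\rceil$. Suppose that
$\beta_2=4(n+1)^{2\ell}\delta_0e^{10A}$ is at most $1$. Then there is a
$(K,\beta_2)$-smooth family on $G_S$.
\end{prop}

\begin{proof}
Note that $1\le\ell\le S$. For $b(u)\le\ell$ and $x\in G_S$, define
\[
  f_u=\min_{v\preceq u,\ b(v)\le\ell}e^{K(b(v)-b(u))}\mu_v^+,\qquad
  g_x=\max_{u\preceq x,\ b(u)\le\ell}e^{-Kb(u)}f_u .
\]
Fix $x\in G_S$, and let $U=\{u\preceq x:b(u)\le\ell\}$. This set has at most
$J=(n+1)^\ell$ elements, each with $d(u,x)=b(u)$ and $r(u)\le2S$. Let
\[
  F=\bigcup_{u\in U\setminus\{x\}}
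  \bigl(E_{b(u)}(u,x)\cup E_{b(u)}(x,u)\bigr).
\]
By Lemma~\ref{l:bar}, the two sets associated with $u$ have $\mu_x^+$-mass at
most $\delta_0e^A$ and $2\delta_0e^{5A}$. So
$\mu_x^+[F]\le3J\delta_0e^{5A}$. For $u\in U$, inequality~\eqref{e:bar} then gives
\[
  \mu_u^+[F]\le e^{4A}\mu_u^-[F]
  \le e^{5A}\bigl(\mu_x^+[F]+\delta_0e^A\bigr)\le4J\delta_0e^{10A}.
\]
Since $g_x\le\sum_{u\in U}\mu_u^+$, both $g_x[F]$ and $\mu_x^+[F]$ are at most
$\beta_2$.

Now evaluate all measures at an output outside $F$. For $v\in U$ we have
$\mu_x^-\le e^{2\eps b(v)}\mu_v^+$, and hence
\begin{equation}\label{e:low}
  g_x\ge f_x\ge\mu_x^- .
\end{equation}
For $u\in U$ we have $\mu_u^-\le e^{2\eps b(u)}\mu_x^+$ and
$r(u)\le r(x)+b(u)$, and hence
\begin{equation}\label{e:up}
  e^{-Kb(u)}f_u\le e^{-Kb(u)}\mu_u^+
  \le e^{-(K-4\eps)b(u)+2\eps r(x)}\mu_x^+ .
\end{equation}
Thus $g_x\le e^{2\eps r(x)}\mu_x^+$ outside $F$, which proves condition 3. If
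$x\in H$, then~\eqref{e:low} and~\eqref{e:up} give $g_x=M(x)$ outside $F$, which
proves condition 2.

For condition 1, consider $u\in U$ with $b(u)=\ell$. The right side
of~\eqref{e:up} is at most $e^{-K\ell/2+4A}\mu_x^-\le\mu_x^-\le f_x$. So outside
$F$, the maximum defining $g_x$ is attained at some $u$ with $b(u)<\ell$.

Let $w\in G_S$ differ from $x$ in record $i$. If $u_i=\bot$, then $u\preceq w$
and $g_x\le g_w$. Otherwise, blank record $i$ of $u$ to obtain $u'\preceq w$,
with $b(u')=b(u)+1\le\ell$. Every $v\preceq u'$ satisfies $v\preceq u$, so
$f_u\le e^Kf_{u'}$. Therefore
\[
  g_x=e^{-Kb(u)}f_u\le e^{2K}e^{-Kb(u')}f_{u'}\le e^{2K}g_w .
\]
We conclude that $\Delta_{2K}(g_x,g_w)\le g_x[F]\le\beta_2$.
\end{proof}

We can now choose the parameters.

\begin{proof}[Proof of Theorem~\ref{t:main}(a) and (b)]
If $\ln n\ge L'$, then (b) follows from (a). So let $D'=L'$ in case (a), and let
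$D'=\ln n\le L'$ in case (b). Set
\[
  K=8\eps+30\sqrt{\eps L'D'/L},\qquad S=\lceil4L'/K\rceil,\qquad
  \tau=(\delta')^4 .
\]
Admissibility gives $L'\ge C\ln2$ and $L\ge CL'$. For large $C$ it follows that
$K\le8+30L'/\sqrt L\le L'/16$. Hence $S\le5L'/K$ and
$A\le5\eps L'/K\le L'$. Also $e^{-KS}\le\tau$ and
$\delta_0\le\delta/(\delta')^2$.

In case (a), take $p=8L'/K$. Then $11Ap\le440\,\eps(L')^2/K^2\le L/2$, so
\[
  \beta_1\le4(\delta')^6+8\sqrt\delta/(\delta')^2\le\tau .
\]
In case (b), we have $\ell\le40\eps L'/K^2+1$. Thus
$\ln\bigl((n+1)^{2\ell}\bigr)\le4\ell\ln n\le L/2+4L'$, so
\[
  \beta_2\le4\sqrt\delta/(\delta')^{16}\le\tau .
\]
In each case, Proposition~\ref{p:graph} or~\ref{p:db} provides a
$(K,\tau)$-smooth family. Lemma~\ref{l:cut} then gives an extension with
multiplicative parameter $12K$ and additive parameter
$8e^{15K}(\delta')^2\le8(\delta')^{17/16}\le\delta'$.
\end{proof}

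\section{Limits of Extension}\label{s:lower}

We now construct an algorithm whose exceptional sets cannot be reconciled. It
leaks a little about a record on the rare occasions when that record is sampled.
On a code, two inputs are so far apart that group privacy absorbs this leak. But
erasing a few check bits moves every codeword into a subcube, where the same
leak is a violation of privacy.

\begin{lem}\label{l:code}
Let $m,s\ge1$ and $n\ge m+2s(m+s)$. There is a map $c:\{0,1\}^m\to\{0,1\}^n$
such that
\begin{enumerate}
\item $c(a)$ begins with $a$, and $d\bigl(c(a),(a,0^{n-m})\bigr)=s$; and
\item $d(c(a),c(a'))\ge\max\{s,\,d(a,a')\}$ whenever $a\ne a'$.
\end{enumerate}
\end{lem}
\seeapp

\begin{defi}\label{d:hard}
Fix $\eps'>0$, $q\in(0,1)$ and a map $c$ as above, and let $H$ be its image. Put
$\kappa=2\eps'$ and $\bar a_i=2a_i-1$. On input $c(a)$, the algorithm $M$ outputs
$o\in\{-1,0,1\}^m$ with independent coordinates
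\[
  o_i=\begin{cases}
    0&\text{with probability }1-q,\\
    \bar a_i&\text{with probability }qe^\kappa/(1+e^\kappa),\\
    -\bar a_i&\text{with probability }q/(1+e^\kappa).
  \end{cases}
\]
Let $\lambda=\tanh(\eps'/2)$ and
$\theta=q(\tanh\eps'-\lambda)=q\lambda/\cosh\eps'$. An output $o$
\emph{succeeds} on $a$ if
\[
  \sum_{i=1}^m\bigl(o_i\bar a_i-\lambda|o_i|\bigr)\ge\theta m/2 .
\]
\end{defi}

The algorithm may abstain on most bits, but its guesses must be more accurate
than $\eps'$-privacy allows.

\begin{lem}\label{l:guess}
Let $N:\{0,1\}^m\to\Dist(\{-1,0,1\}^m)$ be $(\eps',\delta')$-private. If $a$ is
uniform and $o\sim N(a)$, then $o$ succeeds on $a$ with probability at most
$e^{-\theta^2m/32}+4\delta'/\theta$.
\end{lem}

\begin{proof}
Let $\xi_i=\E[\bar a_i\mid o,a_1,\dots,a_{i-1}]$. Since $|o_i|\le1$,
\[
  \sum_i\bigl(o_i\bar a_i-\lambda|o_i|\bigr)
  \le\sum_io_i(\bar a_i-\xi_i)+\sum_i(|\xi_i|-\lambda)_+ .
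\]
The first sum on the right is a martingale whose increments lie, conditionally,
in intervals of length $2$. By the Azuma--Hoeffding inequality, it is at least
$\theta m/4$ with probability at most $e^{-\theta^2m/32}$.

For the second sum, let $\pi_\pm$ be the law of $(o,a_1,\dots,a_{i-1})$ given
$\bar a_i=\pm1$. Privacy and convexity give
$\Delta_{\eps'}(\pi_\pm,\pi_\mp)\le\delta'$. We have
$\xi_i=(\pi_+-\pi_-)/(\pi_++\pi_-)$ and $(1+\lambda)/(1-\lambda)=e^{\eps'}$, so
\[
  \E(\xi_i-\lambda)_+
  =\tfrac12\sum\bigl((1-\lambda)\pi_+-(1+\lambda)\pi_-\bigr)_+
  =\tfrac{1-\lambda}2\,\Delta_{\eps'}(\pi_+,\pi_-)\le\delta'/2 .
\]
The same bound holds for $-\xi_i$. Thus the second sum has mean at most
$m\delta'$, and it is at least $\theta m/4$ with probability at most
$4\delta'/\theta$.
\end{proof}

\begin{prop}\label{p:task}
Let $0<\delta'<1$ and $L'=\ln(1/\delta')$. In Definition~\ref{d:hard}, suppose
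that
\begin{equation}\label{e:cond}
  s\eps'\le L'/4,\qquad s\le(\delta')^{-1/4},\qquad
  \theta\ge(\delta')^{1/4},\qquad m\ge32L'/\theta^2 .
\end{equation}
Then $M(c(a))$ succeeds on $a$ with probability at least $1-\delta'$ for every
$a$. On the other hand, if $M'$ is $(\eps',\delta')$-private on all of
$\{0,1\}^n$ and $a$ is uniform, then $M'(c(a))$ succeeds on $a$ with probability
at most $6\sqrt{\delta'}$.
\end{prop}

\begin{proof}
Under $M$, the terms $o_i\bar a_i-\lambda|o_i|$ are independent, have mean
$\theta$, and lie in an interval of length $2$. By Hoeffding's inequality, the
failure probability is at most $e^{-\theta^2m/8}\le\delta'$.

The algorithm $N(a)=M'(a,0^{n-m})$ is $(\eps',\delta')$-private. By group
privacy, every event $E$ satisfies
$M'(c(a))[E]\le e^{s\eps'}\bigl(N(a)[E]+s\delta'\bigr)$. Take $E$ to be the
outputs that succeed on $a$, average over $a$, and apply Lemma~\ref{l:guess}.
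The success probability of $M'$ is at most
\[
  (\delta')^{-1/4}\bigl(\delta'+4(\delta')^{3/4}+(\delta')^{3/4}\bigr)
  \le6\sqrt{\delta'} .\qedhere
\]
\end{proof}

It remains to show that $M$ is far more private on $H$ than its parameter
$\kappa$ suggests.

\begin{lem}\label{l:priv}
If $eq\kappa\le\eps$, then $M$ is strongly
$\bigl(\eps,(eq\kappa/\eps)^{\eps s/\kappa}\bigr)$-private on $H$.
\end{lem}

\begin{proof}
Let $a\ne a'$ differ in $j$ positions, and put
$k=d(c(a),c(a'))\ge\max\{j,s\}$. Let $Z(o)$ count those of the $j$ positions
where $o_i\ne0$. Then $M(c(a))(o)\le e^{\kappa Z(o)}M(c(a'))(o)$ for every $o$.

Send the outputs with $Z(o)>\eps k/\kappa$ to $\star$. What remains of $M(c(a))$
lies below $e^{\eps k}M(c(a'))$. The variable $Z$ is binomial with parameters
$j\le k$ and $q$, so the Chernoff bound gives $\P[Z\ge t]\le(ekq/t)^t$ for
$t\ge kq$. The mass sent to $\star$ is therefore at most
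$(eq\kappa/\eps)^{\eps k/\kappa}\le(eq\kappa/\eps)^{\eps s/\kappa}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(c)]
Name two records $0$ and $1$, so that $\{0,1\}^n\subseteq\cX^n$.

Suppose first that the maximum defining $\eps'$ is $\eps/2$. Take $H=\cX^n$, and
report whether the first record is $1$, answering truthfully with probability
$e^\eps/(1+e^\eps)$. This algorithm is $(\eps,0)$-private. It is not
$(\eps/2,\delta')$-private, because
$(e^\eps-e^{\eps/2})/(1+e^\eps)>\eps/8>\delta'$.

Otherwise $\eps'=\frac1{18}\sqrt{\eps L'D/L}$, and
$\eps/2\le\eps'\le\sqrt D/18$. Use Definition~\ref{d:hard} with
\[
  q=e^{-D/10},\qquad s=\lfloor L'/(4\eps')\rfloor,\qquad
  m=\lceil32L'/\theta^2\rceil .
\]
Our hypotheses give $D\ge C\ln(2/\eps)$. For large $C$ it follows that
\[
  \frac{eq\kappa}{\eps}\le e^{-D/20},\qquad
  \theta\ge\frac{q\eps e^{-\eps'}}5\ge e^{-D/8},\qquad
  \frac{L'}{8\eps'}\le s\le\frac{L'}\eps
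  \le\min\{n^{1/C},(\delta')^{-1/4}\}.
\]
In particular, \eqref{e:cond} holds. Also $m\le33L'n^{1/4}$, so
$m+2s(m+s)\le5s^2m\le165\,n^{1/4+3/C}\le n$, and Lemma~\ref{l:code} applies.

By Lemma~\ref{l:priv}, $M$ is strongly private on $H$ with multiplicative
parameter $\eps$ and additive parameter at most
\[
  \exp\Bigl(-\frac D{20}\cdot\frac{\eps s}{\kappa}\Bigr)
  \le\exp\Bigl(-\frac{\eps L'D}{320(\eps')^2}\Bigr)
  =\exp\Bigl(-\frac{324}{320}L\Bigr)\le\delta .
\]
Since $6\sqrt{\delta'}<1-\delta'$, Proposition~\ref{p:task} rules out an
$(\eps',\delta')$-private extension.
\end{proof}

In the second case we have proved more than was claimed. Every
$(\eps',\delta')$-private algorithm is at total variation distance at least
$1-7\sqrt{\delta'}$ from $M$, on average over $H$.

\section{Comparison with Prior Extension Results}\label{s:comp}

Let $\eps^*$ be the infimum of the values $\eps'$ such that every algorithm that
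is $(\eps,\delta)$-private on a subset of $\cX^n$ has an
$(\eps',\delta')$-private extension. Theorem~\ref{t:main} identifies exactly when
a bound like that of Theorem~\ref{t:pure} survives.

\begin{cor}
Assume the hypotheses of Theorem~\ref{t:main}(c).
\begin{enumerate}
\item If $\delta'=\delta^{\Theta(1)}$, then
$\eps^*=\Theta\bigl(\sqrt{\eps\min\{L,\ln n\}}\bigr)$.
\item We have $\eps^*=O(\eps)$ if and only if $L'\min\{L',\ln n\}=O(\eps L)$.
\end{enumerate}
\end{cor}
\begin{proof}
Both follow from $\eps^*=\Theta(\eps+\sqrt{\eps L'D/L})$. For the first, note
that $\eps\le1\le D$.
\end{proof}

So a bound on $\eps'$ that does not depend on $n$ or $\delta$ is impossible if
$\delta'$ is to be polynomial in $\delta$, even for $\eps=1$. If instead we
insist on $\eps'=O(\eps)$ for every $n$, the best additive parameter is
$\exp\bigl(-\Theta(\sqrt{\eps\ln(1/\delta)})\bigr)$, whenever this value is
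admissible.

\paragraph{Projecting and testing.}
The standard approach to approximate extension combines a projection onto $H$
with a private test of the distance to $H$, in the spirit of
propose-test-release~\cite{DL09} and restricted sensitivity~\cite{BBDS13}. A test
with parameter $\eps'$ tolerates distance about $L'/\eps'$, and projecting from
that distance costs about $\eps L'/\eps'$. Balancing the two gives $\eps'$ of
order $\sqrt{\eps L'}$. Theorem~\ref{t:main} improves this term by the factor
$\sqrt{D/L}$ and shows that no further improvement is possible. In particular,
projecting and testing is optimal when $\delta$ and $\delta'$ are inverse
polynomials in $n$. For algorithms with two outputs, optimal extensions of
boundary values were studied by D'Oliveira, M\'edard and Sadeghi~\cite{DMS21}.
Our bounds are uniform in the output space.

\paragraph{Origins of the techniques.}
The generic point comes from~\cite{BEHSS19}, which also derives a witness from
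universally quantified inequalities. Since our inequalities involve
a whole graph, we use the minimax theorem where that paper uses max-flow min-cut.
Normalizing at the price of a factor two is from~\cite{BCSZ18b}.

Smoothing along a Markov chain and then applying duality is Ball's method for
Lipschitz extension~\cite{Ball92}; see also~\cite{MN13}. What is specific to
Lemma~\ref{l:walk} is the truncated $p$-th moment, which tolerates the exceptional
sets. The max-min formula in Proposition~\ref{p:db} resembles Lasry--Lions
regularization~\cite{LL86}. Working with sub-databases to avoid dependence on the
universe is familiar from~\cite{CZ13,LRSS25}.

Attaching distant points to a graph is a classical source of lower bounds for
Lipschitz extension~\cite{JLS86,NR17}; the code lets us do this inside the Hamming
cube. Lemma~\ref{l:guess} is a simple form of the guessing bound of Steinke, Nasr
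and Jagielski~\cite{SNJ23}.

\section{Extension for Concentrated Differential Privacy}\label{s:zcdp}

One might hope to avoid the difficulty by using a definition with no additive
term. The same counterexample shows that this does not help for concentrated
differential privacy. Let $D_\alpha$ denote the R\'enyi divergence of order
$\alpha$.

\begin{defi}[cf.\ Bun and Steinke~\cite{BS16}]
An algorithm $M$ is \emph{$\rho$-zCDP on $H$} if
\[
  D_\alpha(M(y)\,\|\,M(y'))\le\alpha\rho\,d(y,y')^2
\]
for all $y,y'\in H$ and all $\alpha>1$.
\end{defi}

When $H$ is the whole space, this is the usual notion together with its group
privacy bound. It then implies
$(\rho+2\sqrt{\rho\ln(1/\delta')},\delta')$-privacy for every
$\delta'\in(0,1)$~\cite{BS16}.

\begin{lem}\label{l:renyi}
If $\kappa\ge1$, the algorithm of Definition~\ref{d:hard} is $\rho$-zCDP on $H$
with $\rho=\kappa^2/(s\ln(1/q))$.
\end{lem}
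\seeapp

\begin{thm}
For all $\rho,\rho'>0$ there are $n$, $H\subseteq\{0,1\}^n$, and an algorithm $M$
that is $\rho$-zCDP on $H$, with the following property. Every $\rho'$-zCDP
algorithm on $\{0,1\}^n$ is at total variation distance at least $0.99$ from $M$
at some point of $H$.
\end{thm}

\begin{proof}
Let $\delta'$ be small in terms of $\rho$ and $\rho'$, and take
\[
  \eps'=3\sqrt{\rho'L'},\qquad q=(\delta')^{1/10},\qquad
  s=\lceil360\rho'/\rho\rceil .
\]
Then $\kappa\ge1$ and $\kappa^2/\ln(1/q)=360\rho'$, so $M$ is $\rho$-zCDP on $H$
by Lemma~\ref{l:renyi}. Since $L'\ge\rho'$, every $\rho'$-zCDP algorithm is
$(\eps',\delta')$-private.

As $\delta'\to0$, the integer $s$ stays fixed, $\eps'=o(L')$, and
$\theta=(\delta')^{1/10+o(1)}$. Hence~\eqref{e:cond} holds once $\delta'$ is small
and $m$ is large. Choose $n$ as in Lemma~\ref{l:code}, and apply
Proposition~\ref{p:task} with $7\sqrt{\delta'}\le0.01$.
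\end{proof}

\section{Conclusion}

We have determined, up to constant factors, the cost of extending an
approximately private algorithm from a subset of its inputs. Unlike in the pure
case, privacy on typical inputs is strictly weaker than privacy everywhere. The
gap arises because different pairs of inputs send different outputs to $\star$.

Several questions remain. We have worked with discrete outputs and admissible
parameters, and our constants are far from optimal. It would be useful to know
the precise trade-off when $\delta'$ is comparable to $\eps$, or very close to
$\delta$. Like the pure extension, our constructions are not efficient in
general. Finally, the counterexample relies on a set $H$ with large minimum
distance. A structural condition on $H$ that restores a constant-factor loss,
and that covers the typical sets of statistical problems, would make the
two-step design available for approximate privacy in those problems.

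\begin{thebibliography}{99}

\bibitem{Ball92} K.~Ball. Markov chains, Riesz transforms and Lipschitz maps.
\emph{Geometric and Functional Analysis}, 2:137--172, 1992.

\bibitem{BEHSS19} G.~Barthe, T.~Espitau, J.~Hsu, T.~Sato, and P.-Y.~Strub.
Relational $\star$-liftings for differential privacy. \emph{Logical Methods in
Computer Science}, 15(4):18, 2019.

\bibitem{BBDS13} J.~Blocki, A.~Blum, A.~Datta, and O.~Sheffet. Differentially
private data analysis of social networks via restricted sensitivity. In
\emph{ITCS}, 2013.

\bibitem{BCSZ18a} C.~Borgs, J.~Chayes, A.~Smith, and I.~Zadik. Revealing network
structure, confidentially: Improved rates for node-private graphon estimation. In
\emph{FOCS}, 2018.

\bibitem{BCSZ18b} C.~Borgs, J.~Chayes, A.~Smith, and I.~Zadik. Private algorithms
can always be extended. arXiv:1810.12518, 2018.

\bibitem{BGSUZ21} G.~Brown, M.~Gaboardi, A.~Smith, J.~Ullman, and L.~Zakynthinou.
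Covariance-aware private mean estimation without private covariance estimation.
In \emph{NeurIPS}, 2021.

\bibitem{BS16} M.~Bun and T.~Steinke. Concentrated differential privacy:
Simplifications, extensions, and lower bounds. In \emph{TCC}, 2016.

\bibitem{CZ13} S.~Chen and S.~Zhou. Recursive mechanism: Towards node
differential privacy and unrestricted joins. In \emph{SIGMOD}, 2013.

\bibitem{DMS21} R.~G.~L.~D'Oliveira, M.~M\'edard, and P.~Sadeghi. Differential
privacy for binary functions via randomized graph colorings. In \emph{ISIT},
2021.

\bibitem{DKMMN06} C.~Dwork, K.~Kenthapadi, F.~McSherry, I.~Mironov, and M.~Naor.
Our data, ourselves: Privacy via distributed noise generation. In
\emph{EUROCRYPT}, 2006.

\bibitem{DL09} C.~Dwork and J.~Lei. Differential privacy and robust statistics.
In \emph{STOC}, 2009.

\bibitem{DMNS06} C.~Dwork, F.~McSherry, K.~Nissim, and A.~Smith. Calibrating
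noise to sensitivity in private data analysis. In \emph{TCC}, 2006.

\bibitem{JLS86} W.~B.~Johnson, J.~Lindenstrauss, and G.~Schechtman. Extensions of
Lipschitz maps into Banach spaces. \emph{Israel Journal of Mathematics},
54:129--138, 1986.

\bibitem{KNRS13} S.~P.~Kasiviswanathan, K.~Nissim, S.~Raskhodnikova, and
A.~Smith. Analyzing graphs with node differential privacy. In \emph{TCC}, 2013.

\bibitem{LL86} J.-M.~Lasry and P.-L.~Lions. A remark on regularization in Hilbert
spaces. \emph{Israel Journal of Mathematics}, 55:257--266, 1986.

\bibitem{LRSS25} E.~Linder, S.~Raskhodnikova, A.~Smith, and T.~Steinke. Privately
evaluating untrusted black-box functions. In \emph{STOC}, 2025.

\bibitem{MN13} M.~Mendel and A.~Naor. Spectral calculus and Lipschitz extension
for barycentric metric spaces. \emph{Analysis and Geometry in Metric Spaces},
1:163--199, 2013.

\bibitem{NR17} A.~Naor and Y.~Rabani. On Lipschitz extension from finite subsets.
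\emph{Israel Journal of Mathematics}, 219:115--161, 2017.

\bibitem{Sion58} M.~Sion. On general minimax theorems. \emph{Pacific Journal of
Mathematics}, 8:171--176, 1958.

\bibitem{SNJ23} T.~Steinke, M.~Nasr, and M.~Jagielski. Privacy auditing with one
(1) training run. In \emph{NeurIPS}, 2023.

\bibitem{TCKMS22} E.~Tsfadia, E.~Cohen, H.~Kaplan, Y.~Mansour, and U.~Stemmer.
FriendlyCore: Practical differentially private aggregation. In \emph{ICML}, 2022.

\bibitem{TVZ20} C.~Tzamos, E.-V.~Vlatakis-Gkaragkounis, and I.~Zadik. Optimal
private median estimation under minimal distributional assumptions. In
\emph{NeurIPS}, 2020.

\end{thebibliography}

\appendix
\section{Detailed Proofs}\label{s:app}

\begin{proof}[Proof of Lemma~\ref{l:basic}]
The supremum is attained at $E=\{o:\mu(o)>e^\eps\nu(o)\}$. This gives the formula,
and with it continuity and convexity. Applying a map to the outputs restricts the
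supremum to preimages. Finally, for every $E$,
\[
  \mu[E]\le e^a\xi[E]+\Delta_a(\mu,\xi)
  \le e^{a+b}\nu[E]+e^a\Delta_b(\xi,\nu)+\Delta_a(\mu,\xi).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:cut}]
Let $\tilde g_x=e^{-2Kr(x)}g_x$ for $x\in G_S$, and $\tilde g_x=0$ otherwise. We
claim that $\Delta_{4K}(\tilde g_x,\tilde g_w)\le2\tau$ for all adjacent $x,w$.
\begin{itemize}
\item If both lie in $G_S$, this follows from condition 1 and
$|r(x)-r(w)|\le1$.
\item If only $x$ lies in $G_S$, then $r(x)=S$, and condition 3 gives
$|\tilde g_x|\le2e^{(3\eps-2K)S}\le2e^{-KS}\le2\tau$.
\item If $x\notin G_S$, then $\tilde g_x=0$.
\end{itemize}
Now replace $\tilde g_y=g_y$ by $M(y)$ for all $y\in H$. By condition 2
and~\eqref{e:tri}, the resulting family satisfies
\[
  \Delta_{6K}\le\tau+2e^K\tau+e^{5K}\tau\le4e^{5K}\tau
\]
on every ordered adjacent pair. Apply Lemma~\ref{l:norm} with $6K$ in place of
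$K$, and with $\eta=2e^{5K/2}\sqrt\tau$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:bar}]
We have $d(h(z),h(x))\le k$, where $k=r(z)+t+r(x)$. Since
$\sum_{i<k}e^{\eps i}\le e^{\eps k}/\eps$, privacy on $H$ gives
\[
  M(h(z))[E]\le e^{\eps k}\bigl(M(h(x))[E]+\delta/\eps\bigr).
\]
Multiplying by $e^{-\eps r(z)}$, we obtain
\begin{equation}\label{e:sharp}
  \mu_z^-[E]\le e^{\eps t}\bigl(\mu_x^+[E]+e^{\eps r(x)}\delta/\eps\bigr).
\end{equation}
This implies~\eqref{e:bar}, as $\eps\le1$.

For $E=E_t(z,x)$, the left side of~\eqref{e:sharp} is at least
$e^{2\eps t}\mu_x^+[E]$. Hence
$(e^{\eps t}-1)\mu_x^+[E]\le e^{\eps r(x)}\delta/\eps$. Since
$e^{\eps t}-1\ge\eps$, this gives the bound on $\mu_x^+[E]$. Substituting it
into~\eqref{e:bar} gives the bound on $\mu_z^-[E]$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:code}]
By Bertrand's postulate there is a prime $Q$ with $m+s\le Q\le2(m+s)$. Choose
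distinct elements $\alpha_1,\dots,\alpha_m,\gamma_1,\dots,\gamma_s$ of
$\mathbb F_Q$, and define check symbols
\[
  \sigma_t(a)=\sum_{i=1}^m\frac{a_i}{\alpha_i-\gamma_t}\in\mathbb F_Q,
  \qquad1\le t\le s .
\]
Let $c(a)$ consist of $a$, followed by $s$ blocks of $Q$ bits, followed by zeros.
Block $t$ contains a single $1$, in position $\sigma_t(a)$. The first property is
immediate.

Suppose that $a$ and $a'$ differ in $j\ge1$ positions. Every square submatrix of
the Cauchy matrix $\bigl(1/(\alpha_i-\gamma_t)\bigr)$ is invertible. So at most
$j-1$ of the check symbols agree, and
\[
  d(c(a),c(a'))\ge j+2(s-j+1)_+\ge\max\{j,s\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:renyi}]
Put $\Lambda=\ln(1/q)$. We first show that, for $v\ge0$,
\[
  \ln(1-q+qe^v)\le(v+v^2)/\Lambda .
\]
If $v\le\Lambda$, then by convexity the left side is at most
$q(e^v-1)\le(v/\Lambda)\,q(e^\Lambda-1)\le v/\Lambda$. If $v>\Lambda$, it is at
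most $v\le v^2/\Lambda$.

Let $a\ne a'$ differ in $j$ positions, and let $k=d(c(a),c(a'))$. By
Lemma~\ref{l:code}, $j\le k\le k^2/s$. At each of the $j$ positions, the
likelihood ratio equals $1$ with probability $1-q$, and is at most $e^\kappa$
otherwise. R\'enyi divergence is additive over independent coordinates, so
\[
  D_\alpha\bigl(M(c(a))\,\|\,M(c(a'))\bigr)
  \le\frac j{\alpha-1}\ln\bigl(1-q+qe^{(\alpha-1)\kappa}\bigr)
  \le\frac{j\bigl(\kappa+(\alpha-1)\kappa^2\bigr)}\Lambda
  \le\frac{\alpha\kappa^2}{s\Lambda}\,k^2 .\qedhere
\]
\end{proof}

\end{document}
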